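\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Spatially homogeneous teleparallel spacetimes\\ with arbitrary groups of motions}
\author{Claude}
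\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the Lorentzian metrics with flat, metric-compatible connections that are invariant under a Lie group acting transitively on spacelike hypersurfaces, for any group and any dimension. These teleparallel geometries fall into branches, which we express through orthogonal representations, simple quotients and the first cohomology of the symmetry algebra. In four dimensions we list all branches. There are seven actions of four-dimensional groups. For three of them, of Bianchi types II, III and IX, the family of geometries has been stated to be unique. We show that each of these has exactly two branches, and that two other actions have continuous families of branches. For all seven actions we also determine every invariant flat connection with nonmetricity, and give the tetrads in closed form. Finally, we show in every dimension that the isotropy irreducible slices of a metric teleparallel cosmology are Euclidean spaces, hyperbolic spaces, compact simple Lie groups and the seven-sphere.
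\end{abstract}

\section{Introduction}\label{sec:intro}
The disagreement between early and late determinations of the Hubble constant~\cite{DiValentino} is one reason for the present interest in alternatives to general relativity. Teleparallel theories, in which the gravitational field includes a flat connection, form a large class of such alternatives~\cite{Review}. Their linear perturbations around highly symmetric backgrounds can fail to show all degrees of freedom~\cite{Strong}, and this motivates the study of homogeneous backgrounds that are not isotropic. A metric usually admits several flat connections with the same symmetry, and the field equations distinguish between them. One therefore needs a complete list of these connections.

The list is known for homogeneous and isotropic spacetimes in four dimensions, both without~\cite{HohmannFLRW,ColeyFLRW} and with nonmetricity~\cite{HHK}. Metric teleparallel Kantowski--Sachs geometries follow from the work on spherical symmetry~\cite{HJKP,ColeySph}. Bianchi type I was studied in~\cite{ColeyI}, and torsion-free connections for two anisotropic models were found in~\cite{Dimakis}. Closest to our work is the article~\cite{Hohmann} by Hohmann. It treats three actions of four-dimensional groups, of Bianchi types II, III and IX, and finds for each a family of tetrads with six free functions of time, which is stated to be unique. Hohmann, Kull and Saal~\cite{HKS} recently took these families as the general backgrounds for a study of new general relativity.

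In this article we solve the metric-compatible problem for every spatially homogeneous group action, in every dimension (Theorem~\ref{th:general}), and work out the four-dimensional list (Theorem~\ref{th:four}). The list shows that the uniqueness statement of~\cite{Hohmann} needs to be corrected: each of its three groups has exactly one further family. For all four-dimensional groups we then drop metric compatibility (Theorem~\ref{th:linear}). In higher dimensions an invariant flat metric connection need not exist, and we determine the isotropy irreducible spaces for which it does (Theorem~\ref{th:irreducible}).

As in~\cite{HJKP,Hohmann}, the unknown is a homomorphism from the symmetry algebra to the Lorentz algebra. We sort the homomorphisms by their invariant subspaces instead of solving for their components. Whether a homomorphism belongs to a non-degenerate tetrad can then be read off from its restriction to the isotropy algebra.

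The material is arranged as follows. Section~\ref{sec:sym} reduces the problem to algebra, and section~\ref{sec:lorentz} solves it for the Lorentz algebra of any dimension. Section~\ref{sec:algebra} lists the homomorphisms in four dimensions, and section~\ref{sec:cosmo} gives the tetrads. Isotropy irreducible cosmologies are the subject of section~\ref{sec:irr}, and section~\ref{sec:conclusion} concludes.

\section{Teleparallel geometry with homogeneous slices}\label{sec:sym}
Let $\Sigma=G/H$ be a homogeneous space of dimension $n\geq2$ with origin $o$, where $G$ is simply connected and $H$ is closed and connected. We assume that the isotropy algebra $\fh$ acts faithfully on $\fg/\fh$ and preserves a Euclidean scalar product. Spacetime is $M=I\times\Sigma$, with an open interval $I$, and all metrics are Lorentzian with spacelike slices. Normal geodesics bring a spatially homogeneous spacetime locally into this form. The tangent space at $(t,o)$ is the $\fh$-module
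\begin{equation}
T=\R\oplus\fg/\fh\,.
\end{equation}

A \emph{general} teleparallel geometry consists of a metric $g$ and a flat connection $\nabla$. Since $M$ is simply connected, there is a parallel coframe, or tetrad, $\theta$ with values in $V=\R^{n+1}$, which is unique up to $\mathrm{GL}(V)$. The geometry is called \emph{metric} if $\nabla g=0$. We then choose $\theta$ such that $g=\eta(\theta,\theta)$, where $\eta$ is the Minkowski metric, and it is unique up to $\mathrm{O}(1,n)$.

We require both $g$ and $\nabla$ to be invariant under $G$. The connection is invariant if and only if
\begin{equation}\label{eq:inv}
\gamma^*\theta=\Lambda(\gamma)\theta\,,\qquad\gamma\in G\,,
\end{equation}
with matrices $\Lambda(\gamma)$ that are constant on $M$. Then $\Lambda$ is a group homomorphism, and it is determined by its differential $\lambda:\fg\to\mathfrak{gl}(V)$. In the metric case $\lambda$ takes values in $\so(1,n)$. This is the symmetry condition of~\cite{HJKP}, and what follows is a form of Wang's description of invariant connections~\cite{Wang}.

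Let $F(t):T\to V$ be the value of $\theta$ at $(t,o)$. For $\gamma\in H$, equation~\eqref{eq:inv} says that $F(t)$ is an isomorphism of $\fh$-modules. We call $\lambda$ \emph{admissible} if $V$ and $T$ are isomorphic as $\fh$-modules. Conversely, take an admissible $\lambda$ and a smooth curve $F(t)$ of module isomorphisms. Then~\eqref{eq:inv} extends $F$ to a well-defined tetrad on $M$. For any local section $\sigma:\Sigma\to G$ it reads
\begin{equation}\label{eq:tetrad}
\theta=\Lambda(\sigma)\,F(t)\bigl(\dd t,\ \sigma^{-1}\dd\sigma\bmod\fh\bigr)\,.
\end{equation}

Now let $\lambda$ be admissible with values in $\so(1,n)$. Then $\fh$ preserves both $\eta$ and a Euclidean product on $V$. The self-adjoint operator that relates the two commutes with $\fh$. Its negative eigenspace is an invariant line, on which $\fh$ acts skew-symmetrically and hence trivially. Thus $\fh$ fixes a timelike unit vector $e_0$, and there is a module isomorphism $f:\fg/\fh\to e_0^\perp$. The spatial part of any invariant metric has the form $\eta(fS_t\,\cdot\,,f\,\cdot\,)$, with a positive self-adjoint operator $S_t$ that commutes with $\fh$. We recover this metric by letting $F(t)$ equal $fS_t^{1/2}$ on $\fg/\fh$ and map the unit normal to $e_0$. We have shown the following.

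\begin{proposition}\label{pr:reduction}
The invariant flat connections are given by~\eqref{eq:tetrad}, with $\lambda$ admissible and $F(t)$ a curve of $\fh$-module isomorphisms. Two pairs $(\lambda,F)$ give the same connection if and only if they differ by a constant element of $\mathrm{GL}(V)$. The same holds for metric teleparallel geometries, with $\so(1,n)$ and $\mathrm{O}(1,n)$ in place of $\mathfrak{gl}(V)$ and $\mathrm{GL}(V)$, and with $F$ such that the slices are spacelike. In this case every invariant metric occurs for every admissible $\lambda$.
\end{proposition}

A conjugacy class of admissible homomorphisms will be called a \emph{branch}. Each branch has $\dim\operatorname{End}_\fh T$ free functions of time.

\section{Homomorphisms into the Lorentz algebra}\label{sec:lorentz}
We use the theorem of Di Scala and Olmos~\cite{DO} that a subalgebra of $\so(1,k)$ which acts irreducibly on $\R^{1,k}$ equals $\so(1,k)$. The distinction of cases below is familiar from Lorentzian holonomy theory~\cite{BBI}.

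Let $\lambda:\fg\to\so(1,n)$ be a homomorphism, and suppose first that it preserves no null line. Every invariant subspace $W$ is then non-degenerate, for otherwise $W\cap W^\perp$ would be such a line. Hence $V$ is an orthogonal sum of irreducible subspaces, and exactly one of them contains timelike vectors. It follows that
\begin{equation}\label{eq:split}
V=\R^{1,k}\oplus E\,,\qquad\lambda=\pi\oplus\rho\,,\qquad\pi(\fg)=\so(1,k)\,,\qquad\rho(\fg)\subset\so(E)\,,
\end{equation}
with $E$ Euclidean. We call any homomorphism of the form~\eqref{eq:split}, with $0\leq k\leq n$, \emph{split}. Its conjugacy class determines $k$, $\pi$ and $\rho$, because for $k\geq1$ the constituents of $\R^{1,k}$ are exactly those without an invariant Euclidean product. For $k=1$, the map $\pi$ is a non-zero real character up to sign. For $k\geq2$ it is fixed by its kernel, since every automorphism of $\so(1,k)$ is induced by $\mathrm{O}(1,k)$.

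Suppose next that a null line $\R\ell$ is invariant. Choose a null vector $\ell'$ with $\eta(\ell,\ell')=1$, and let $E$ be orthogonal to both vectors. For $X\in\fg$ and $e\in E$ we can write
\begin{equation}\label{eq:null}
\lambda(X)\ell=\chi(X)\ell\,,\quad
\lambda(X)e=\rho(X)e-\eta(c(X),e)\ell\,,\quad
\lambda(X)\ell'=-\chi(X)\ell'+c(X)\,.
\end{equation}
This is a homomorphism if and only if $\chi:\fg\to\R$ and $\rho:\fg\to\so(E)$ are homomorphisms and $c:\fg\to E$ satisfies
\begin{equation}
c([X,Y])=(\rho+\chi)(X)\,c(Y)-(\rho+\chi)(Y)\,c(X)\,.
\end{equation}
Thus $c$ is a cocycle with values in the module $E_\chi$ defined by $\rho+\chi$. Replacing $\ell'$ by the null vector $\ell'+e-\frac12|e|^2\ell$ adds the coboundary of $e$ to $c$. A second invariant null line therefore exists exactly when the class $[c]\in H^1(\fg,E_\chi)$ vanishes, and then $\lambda$ is split with $k\leq1$.

If $[c]\neq0$, we call $\lambda$ \emph{null}. It has exactly one invariant null line. A split homomorphism has none or at least two, as the reflection of $E$ shows for $k=0$, so the two types are disjoint. A conjugation between null homomorphisms matches their invariant lines. It therefore keeps $\chi$, and changes $(\rho,[c])$ only by an isometry of $E$ and a rescaling of $[c]$.

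For an admissible null homomorphism, $\chi$ vanishes on $\fh$, because $\fh$ has imaginary eigenvalues on $T$. The plane spanned by $\ell$ and the vector $e_0$ of section~\ref{sec:sym} is then fixed by $\fh$. It contains a second null line, so that $[c|_\fh]=0$. Under these two conditions $V\cong\R^2\oplus E$ as an $\fh$-module, and admissibility becomes $\R\oplus E\cong\fg/\fh$.

It remains to compute the cohomology. The ideal $\fn=[\fg,\operatorname{rad}\fg]$ acts trivially on every semisimple module, and $\fg/\fn$ is reductive. Decompose the semisimple module $E_\chi$ into its invariants $E_0$ and their complement $E_1$. A reductive algebra has no cohomology with values in a semisimple module without invariants~\cite{HS}. The five-term exact sequence for the ideal $\fn$ then gives $H^1(\fg,E_1)=H^1(\fn,E_1)^\fg$, and so
\begin{equation}\label{eq:H1}
H^1(\fg,E_\chi)\cong\Hom(\fg/[\fg,\fg],E_0)\oplus\Hom_\fg(\fn/[\fn,\fn],E_1)\,.
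\end{equation}
We summarize these findings.

\begin{theorem}\label{th:general}
For any $G/H$ as in section~\ref{sec:sym}, each branch of metric teleparallel geometries occurs exactly once in the following list.
\begin{enumerate}
\item The split branches~\eqref{eq:split}, given by $k$ and the equivalence classes of $\pi$ and $\rho$, subject to $(\pi\oplus\rho)|_\fh\cong\R\oplus\fg/\fh$.
\item The null branches~\eqref{eq:null}, given by a real character $\chi$, an orthogonal representation $\rho$ of dimension $n-1$ and a non-zero class $[c]$ in~\eqref{eq:H1}, up to isometries of $E$ and rescaling of $[c]$. They are subject to $\chi|_\fh=0$, $[c|_\fh]=0$ and $\R\oplus\rho|_\fh\cong\fg/\fh$.
\end{enumerate}
\end{theorem}

\section{Algebra homomorphisms in four dimensions}\label{sec:algebra}
We now set $n=3$. A Euclidean plane $E$ can be identified with $\C$, and then $\zeta=\chi+\rho$ is a complex character of $\fg$. Let $K_3$ and $J_3$ generate the boosts along and the rotations about the third axis. Section~\ref{sec:lorentz} leaves three kinds of homomorphisms:
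\begin{enumerate}
\item \emph{Diagonal} ones, $\lambda=(\re\zeta)K_3+(\im\zeta)J_3$, where $\pm\zeta$ and $\pm\bar\zeta$ are equivalent.
\item \emph{Null} ones, given by $\zeta$ and a complex line in $H^1(\fg,\C_\zeta)$, up to complex conjugation of both.
\item \emph{Simple} ones, with one class for each ideal whose quotient is $\so(3)$, $\so(1,2)$ or $\so(1,3)$.
\end{enumerate}
Since $\fh\subset\so(3)$, the group $G$ has dimension three, four or six. We treat these cases in turn, and then admit nonmetricity.

\subsection{Three-dimensional groups}\label{ssec:three}
Here $\fh=0$, and every homomorphism is admissible. With $b=\dim\fg/[\fg,\fg]$, the diagonal branches are parametrized by $\zeta\in\C^b$. By~\eqref{eq:H1}, the null branches with $\zeta=0$ are parametrized by $\C P^{b-1}$.

A solvable Bianchi algebra has the form $\R e_3\ltimes\R^2$, where $e_3$ acts by a matrix $B$. Then $b=3-\operatorname{rank}B$, and $\fn$ is the image of $B$. By~\eqref{eq:H1}, a character $\zeta\neq0$ has non-zero cohomology exactly when it vanishes on $\R^2$ and $\zeta(e_3)$ is an eigenvalue of $B$. The dimension of the cohomology is the geometric multiplicity. The algebras of types VIII and IX are simple, so they have only the zero homomorphism and one simple branch. This gives the following numbers of further branches, where parameters are taken up to complex conjugation and VI excludes III.
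\begin{equation}\label{eq:bianchi}
\begin{array}{l|ccccccccc}
\text{type}&\mathrm{I}&\mathrm{II}&\mathrm{III}&\mathrm{IV}&\mathrm{V}&\mathrm{VI}&\mathrm{VII}&\mathrm{VIII}&\mathrm{IX}\\\hline
b&3&2&2&1&1&1&1&0&0\\
\text{null, }\zeta\neq0&0&0&1&1&\C P^1&2&1&0&0\\
\text{simple}&0&0&0&0&0&0&0&1&1
\end{array}
\end{equation}
The diagonal family of type I, with its three complex constants, appears in~\cite{ColeyI}.

\subsection{Four-dimensional groups}\label{ssec:four}
These actions are classical~\cite{Exact}. We derive them briefly in order to treat them together. Let $J$ span $\fh$, normalized such that $\ad J$ has the eigenvalues $0,0,\pm i$. The eigenvalues $\pm i$ define a real plane $\fp=\{P_w:w\in\C\}$. Complete $J$ to a basis $J,Z$ of the generalized kernel of $\ad J$. Since $\ad Z$ preserves both complex eigenlines in $\fp\otimes\C$, it acts on $\fp$ as a complex number, and $[J,Z]\in\fh$ acts trivially and so vanishes. We make this number real by adding a multiple of $J$ to $Z$. Finally, $[\fp,\fp]$ lies in the span of $J$ and $Z$. Hence
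\begin{equation}\label{eq:algebra}
[J,Z]=0\,,\quad[J,P_w]=P_{iw}\,,\quad[Z,P_w]=aP_w\,,\quad[P_1,P_i]=\kappa J+\tau Z\,,
\end{equation}
and the Jacobi identity reads $a\kappa=a\tau=0$. Rescaling $P_w$ and $Z$ leaves the seven cases of table~\ref{tab:metric}.

A diagonal or null homomorphism is admissible exactly when $\zeta(J)=\pm i$, and we may take $\zeta(J)=i$. A character vanishes on $[\fg,\fg]$, so the only other datum is $\zeta_0=\zeta(Z)$, subject to
\begin{equation}
i\kappa+\tau\zeta_0=0\,.
\end{equation}
Every solution gives a diagonal branch, with $\zeta_0$ equivalent to $-\bar\zeta_0$. For the other homomorphisms there are two cases.
\begin{enumerate}
\item If $\kappa=0$, then $\fg$ is solvable and has no simple quotient, and $\fn/[\fn,\fn]\cong\fp$. By~\eqref{eq:H1}, the cohomology is one-dimensional for $\zeta_0=a$ and zero otherwise. There is exactly one null branch.
\item If $\kappa=\pm1$, then $\fg$ is the direct sum of $\R Z$ and the span of $\fp$ and $\kappa J+\tau Z$, which is $\so(3)$ or $\so(1,2)$. Thus $\fn=0$, and there is no null branch. The projection to the simple summand maps $J$ to a rotation with eigenvalues $0,\pm i$, and so there is exactly one simple branch.
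\end{enumerate}
In both cases we find a single branch with non-abelian image.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l|l|l}
$(a,\kappa,\tau)$&slices&Bianchi types&diagonal branches&non-abelian branch\\\hline
$(0,0,0)$&$\R^3$&I, VII$_0$&any $\zeta_0$ with $\re\zeta_0\geq0$&null\\
$(1,0,0)$&$H^3$&V, VII$_h$&any $\zeta_0$ with $\re\zeta_0\geq0$&null\\
$(0,1,0)$&$S^2\times\R$&Kantowski--Sachs&none&$\so(3)$\\
$(0,-1,0)$&$H^2\times\R$&III&none&$\so(1,2)$\\
$(0,0,1)$&Nil&II&$\zeta_0=0$&null\\
$(0,-1,1)$&$\widetilde{\mathrm{SL}}(2,\R)$&III, VIII&$\zeta_0=i$&$\so(1,2)$\\
$(0,1,1)$&$S^3$&IX&$\zeta_0=-i$&$\so(3)$
\end{tabular}
\caption{All metric teleparallel branches for four-dimensional groups.}\label{tab:metric}
\end{table}

The continuous families are not a coordinate effect. An automorphism of $(\fg,\fh)$ maps $J$ to $\pm J$. It preserves the centralizer of $J$ and the condition that $Z$ acts on $\fp$ by a real number, so it maps $Z$ to a multiple of itself. The ratio $|\re\zeta_0|:|\im\zeta_0|$ is therefore unchanged.

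\subsection{Six-dimensional groups}
Now $\fh=\so(3)$, and $\fg$ is $\so(3)\ltimes\R^3$, $\so(4)$ or $\so(1,3)$. Diagonal and null homomorphisms have solvable image, so they vanish on $\fh$ and are not admissible. The three algebras have one, two and one simple quotients, all of which are admissible. These are the known isotropic geometries~\cite{HohmannFLRW,ColeyFLRW}. The metric case in four dimensions is now complete.

\begin{theorem}\label{th:four}
In four dimensions the branches of spatially homogeneous metric teleparallel geometries are as follows.
\begin{enumerate}
\item For $\dim G=3$ they are those of section~\ref{ssec:three}, each with sixteen free functions.
\item For $\dim G=4$ they are those of table~\ref{tab:metric}, each with six free functions.
\item For $\dim G=6$ there is one branch for flat, one for hyperbolic and two for spherical slices, each with two free functions.
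\end{enumerate}
\end{theorem}

\subsection{Four-dimensional groups with nonmetricity}\label{ssec:linear}
We next determine all admissible homomorphisms from~\eqref{eq:algebra} to $\mathfrak{gl}(4,\R)$. Admissibility means that $V=U\oplus\C$ with $U=\R^2$ and $\lambda(J)(u,\xi)=(0,i\xi)$. The first two relations in~\eqref{eq:algebra} say that $\lambda(Z)$ commutes with $\lambda(J)$ and that $w\mapsto\lambda(P_w)$ is equivariant under rotations. Their general solution is
\begin{equation}\label{eq:blocks}
\lambda(Z)(u,\xi)=(Au,\ \mu\xi)\,,\qquad
\lambda(P_w)(u,\xi)=\bigl(\re(\beta\bar w\xi),\ \alpha(u)w\bigr)\,,
\end{equation}
with $A\in\mathfrak{gl}(U)$, $\mu\in\C$, a complex covector $\alpha\in U^*\otimes\C$ and a complex vector $\beta\in U\otimes\C$. Evaluating the other two relations on $U$ and on $\C$ gives
\begin{subequations}\label{eq:E}
\begin{align}
\alpha A&=(\mu-a)\alpha\,,&A\beta&=(\mu+a)\beta\,,\label{eq:Ea}\\
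\tau A&=-2\im(\beta\otimes\alpha)\,,&\alpha(\beta)&=-\kappa+i\tau\mu\,.\label{eq:Eb}
\end{align}
\end{subequations}
The remaining freedom is the centralizer $\mathrm{GL}(U)\times\C^\times$ of $\lambda(J)$, which acts by
\begin{equation}\label{eq:gauge}
(A,\mu,\alpha,\beta)\mapsto(LAL^{-1},\ \mu,\ s\alpha L^{-1},\ s^{-1}L\beta)\,.
\end{equation}
By the rank of $\alpha$ or $\beta$ we mean the dimension of the span of its real and imaginary parts. A vector or covector of rank one can be made real by the choice of $s$. We use a basis $e_1,e_2$ of $U$ with dual basis $e^1,e^2$, and write $R_\mu$ for the real matrix of multiplication by $\mu$. The row numbers below refer to table~\ref{tab:linear}.
\begin{enumerate}
\item Let $\alpha=0$ or $\beta=0$. The other one can be brought to zero, to $e^2$ or $e_1$, or to $e^1+ie^2$ or $e_1-ie_2$, according to its rank. If $\tau=0$, then~\eqref{eq:Eb} only requires $\kappa=0$. For rank one, \eqref{eq:Ea} makes $\mu$ real and $A$ upper triangular, and all upper triangular $L$ remain available. For rank two it fixes $A$. This gives rows 1--5. If $\tau=1$, then $A=0$ and $\mu=-i\kappa$, and~\eqref{eq:Ea} forces $\kappa=0$ unless $\alpha=\beta=0$. This gives rows 8 and 10.

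\item Let $\alpha,\beta\neq0$ and $\tau=0$. Then $\beta\otimes\alpha$ is real, so both factors can be made real, and $\mu$ is real by~\eqref{eq:Ea}. For $\kappa\neq0$ we take $e_1=\beta$ and $e_2\in\ker\alpha$, and obtain row 7. For $\kappa=0$ we take $\beta=e_1$ and $\alpha=e^2$, so that $A$ is upper triangular. The remaining transformations $L=\mat{s}{r}{0}{s}$ shift its off-diagonal entry by $-2ar/s$. This gives row 6.

\item Let $\alpha,\beta\neq0$ and $\tau=1$, so that $a=0$. Put $p=\alpha(\beta)$ and $q=\alpha(\bar\beta)$. Equation~\eqref{eq:Eb} gives $A=i(\beta\otimes\alpha-\bar\beta\otimes\bar\alpha)$ and $\mu=-i(p+\kappa)$, and~\eqref{eq:Ea} becomes
\begin{equation}
(2p+\kappa)\alpha=q\bar\alpha\,,\qquad(2p+\kappa)\beta=\bar q\bar\beta\,.
\end{equation}
If $q\neq0$, both $\alpha$ and $\beta$ have rank one. Taking $\beta$ real gives $q=p$ and $2p+\kappa=\bar p$. Hence $p=-\kappa\neq0$ and $\alpha$ is real, which is row 11. If $q=0$, then $p=-\kappa/2$. For $\kappa\neq0$ the vectors $\beta$ and $\bar\beta$ are then independent, and $p$ and $q$ determine $\alpha$, which is row 12. For $\kappa=0$, the covector $\alpha$ annihilates $\re\beta$ and $\im\beta$. Both have rank one, and $\beta\otimes\alpha$ is a phase times a real nilpotent matrix. The phase is invariant up to sign, and we obtain row 9.
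\end{enumerate}
The rows solve~\eqref{eq:E}. They are distinguished by the two ranks, by $\mu$, by the conjugacy class of $A$ and by the phase of $\beta\otimes\alpha$, all of which are invariant under~\eqref{eq:gauge}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{r|c|c|c|c|l}
&$(\kappa,\tau)$&$\alpha$&$\beta$&$A$&parameters\\\hline
1&$(0,0)$&$0$&$0$&any, up to conjugation&$\mu\in\C$\\
2&&$e^2$&$0$&$\mat{\nu}{\epsilon}{0}{\mu-a}$&$\mu,\nu\in\R$\\
3&&$0$&$e_1$&$\mat{\mu+a}{\epsilon}{0}{\nu}$&$\mu,\nu\in\R$\\
4&&$e^1+ie^2$&$0$&$R_{\mu-a}$&$\mu\in\C$\\
5&&$0$&$e_1-ie_2$&$R_{\mu+a}$&$\mu\in\C$\\
6&&$e^2$&$e_1$&$\mat{\mu+a}{\nu}{0}{\mu-a}$&$\mu,\nu\in\R$, $a\nu=0$\\\hline
7&$(\pm1,0)$&$-\kappa e^1$&$e_1$&$\mat{\mu}{0}{0}{\nu}$&$\mu,\nu\in\R$\\\hline
8&$(0,1)$&\multicolumn{2}{c|}{the five pairs of rows 1--5}&$0$&$\mu=0$\\
9&&$e^{i\delta}e^2$&$e_1$&$\mat{0}{-2\sin\delta}{0}{0}$&$\mu=0$, $0\leq\delta<\pi$\\\hline
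10&$(\pm1,1)$&$0$&$0$&$0$&$\mu=-i\kappa$\\
11&&$-\kappa e^1$&$e_1$&$0$&$\mu=0$\\
12&&$-\frac{\kappa}{4}(e^1+ie^2)$&$e_1-ie_2$&$R_\mu$&$\mu=-i\kappa/2$
\end{tabular}
\caption{All general teleparallel branches for four-dimensional groups. In rows 1--6, $a\in\{0,1\}$. In rows 2 and 3, $\epsilon=0$ if the diagonal entries differ, and $\epsilon\in\{0,1\}$ if they agree.}\label{tab:linear}
\end{table}

\begin{theorem}\label{th:linear}
For the seven actions of four-dimensional groups, table~\ref{tab:linear} contains every branch of invariant flat connections exactly once. Each branch has six free functions of time, and can be combined with any invariant metric.
\end{theorem}

\section{Teleparallel cosmologies}\label{sec:cosmo}
We now evaluate~\eqref{eq:tetrad} for the four-dimensional groups, and compare the result with~\cite{Hohmann}.

\subsection{General tetrad}
We use coordinates $z$ and $w=x+iy=re^{i\phi}$, and set
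\begin{equation}
\Delta=1+\frac{\kappa r^2}{4}\,,\quad
\psi=\frac{y\,\dd x-x\,\dd y}{2\Delta}\,,\quad
\omega^3=\dd z+\tau\psi\,,\quad
\omega^c=e^{-az}\frac{\dd w}{\Delta}\,,
\end{equation}
with $r<2$ if $\kappa=-1$. Define $s(r)$ by $\dd s=\dd r/\Delta$ and $s(0)=0$. Then
\begin{equation}\label{eq:trig}
\frac{\sin\sqrt\kappa\,s}{\sqrt\kappa}=\frac r\Delta\,,\qquad
\frac{1-\cos\sqrt\kappa\,s}{\kappa}=\frac{r^2}{2\Delta}\,,
\end{equation}
where the left-hand sides are understood as power series in $\kappa$. We choose the section $\sigma=\exp(X)\exp(zZ)$ with $X=(s/r)P_w$. The element $Y=\kappa J+\tau Z$ satisfies $[P_1,P_i]=Y$ and $[P_1,Y]=-\kappa P_i$. The series $e^{-X}\dd e^X=\sum_m(-\ad X)^m\dd X/(m+1)!$ therefore sums, by~\eqref{eq:trig}, to $P_{\dd w}/\Delta+\psi Y$. It follows that
\begin{equation}
\sigma^{-1}\dd\sigma=P_{\omega^c}+\omega^3Z+\kappa\psi J\,.
\end{equation}

A module isomorphism $F(t)$ maps $\partial_t$ and $Z$ to a basis $u(t),v(t)$ of $U$, and $P_w$ to $C(t)w$ with $C(t)\in\C^\times$. These are the six free functions. For $N=\lambda(P_w)$, equation~\eqref{eq:blocks} gives $N^3=-\kappa r^2N$ in rows 1--11 and $N^2=-\kappa r^2/4$ in row 12. Summing the exponential of $(s/r)N$ yields the most general invariant tetrad,
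\begin{equation}\label{eq:master}
\theta=\Lambda_w\bigl(e^{zA}(u\,\dd t+v\,\omega^3),\ e^{\mu z}C\omega^c\bigr)\,,\qquad
\Lambda_w=\begin{cases}1+(N+\frac12N^2)/\Delta&\text{in rows 1--11},\\(1+N)/\sqrt\Delta&\text{in row 12}.\end{cases}
\end{equation}

The torsion is $\dd\theta$. By~\eqref{eq:tetrad}, its components at the origin are
\begin{equation*}
\dd\theta(\partial_t,X)=\dot FX-\lambda(X)F\partial_t\,,\qquad
\dd\theta(X,X')=\lambda(X)FX'-\lambda(X')FX-F[X,X']\,.
\end{equation*}
On the pairs $(\partial_t,Z)$, $(\partial_t,P_1)$, $(Z,P_1)$ and $(P_1,P_i)$ they equal
\begin{equation}
\dot v-Au\,,\qquad\dot C-\alpha(u)\,,\qquad(\mu-a)C-\alpha(v)\,,\qquad-2\im(C\beta)-\tau v\,,
\end{equation}
and the others follow by rotation. The symmetric teleparallel geometries are those for which these four linear expressions vanish.

\subsection{Metric-compatible connections}
Let $U$ be the Minkowski plane of the axes $0$ and $3$, and write $\theta=(\theta^U,\theta^c)$ with $\theta^c=\theta^1+i\theta^2$. The diagonal branches of table~\ref{tab:metric} have $N=0$, and so
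\begin{equation}\label{eq:diag}
\theta^U=e^{z(\re\zeta_0)K_3}(u\,\dd t+v\,\omega^3)\,,\qquad
\theta^c=e^{iz\im\zeta_0}C\omega^c\,.
\end{equation}
For the non-abelian branch choose a real vector $\beta\neq0$ with $\eta(\beta,\beta)=\kappa$. Put $\alpha=-\eta(\beta,\cdot\,)$ and $\mu=0$, and let $A$ be the multiple of $K_3$ with $A\beta=a\beta$. These data solve~\eqref{eq:E} and define a homomorphism into $\so(1,3)$ with non-abelian image. By section~\ref{ssec:four} it is the only admissible one. With $\Theta=e^{zA}(u\,\dd t+v\,\omega^3)$ and $\Xi=C\omega^c$, equation~\eqref{eq:master} becomes
\begin{subequations}\label{eq:nonab}
\begin{align}
\theta^U&=\Theta+\frac{\beta}{\Delta}\Bigl[\re(\bar w\,\Xi)-\frac{r^2}{2}\eta(\beta,\Theta)\Bigr]\,,\\
\theta^c&=\Xi-\frac{w}{\Delta}\Bigl[\eta(\beta,\Theta)+\frac{\kappa}{2}\re(\bar w\,\Xi)\Bigr]\,.
\end{align}
\end{subequations}
All branches have the same metric,
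\begin{equation}
g=\eta(u,u)\,\dd t^2+2\eta(u,v)\,\dd t\,\omega^3+\eta(v,v)(\omega^3)^2+|C|^2|\omega^c|^2\,,
\end{equation}
and the slices are spacelike for $\eta(v,v)>0$. As observed in~\cite{HKS} for the families of~\cite{Hohmann}, a change of the time coordinate and a time-dependent shift of $z$ remove two functions. These maps commute with $G$ in all seven cases, so one can always arrange $\eta(u,u)=-1$ and $\eta(u,v)=0$.

\subsection{Bianchi types II, III and IX}
The groups of~\cite{Hohmann} are the three cases with $\tau=1$, and the tetrads found there form the non-abelian branch~\eqref{eq:nonab}. The second branch is~\eqref{eq:diag} with $\zeta_0=-i\kappa$. Its homomorphism vanishes on the ideal spanned by $\fp$ and $\kappa J+Z$, so its tetrads are left-invariant on the Heisenberg group, $\widetilde{\mathrm{SL}}(2,\R)$ or $\mathrm{SU}(2)$.

In~\cite{Hohmann} this homomorphism belongs to the class that is called trivial, where the remaining generator is mapped to $cJ_3$. The tetrad is reported there to be degenerate for all $c>0$. This fails for the single value of $c$ at which the homomorphism is admissible. The claim is easily tested for type II, whose generators in the coordinates of~\cite{Hohmann} are
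\begin{equation}
X_1=\partial_y\,,\quad X_2=\partial_z\,,\quad X_3=z\partial_y-\partial_x\,,\quad
X_4=z\partial_x+\tfrac12(x^2-z^2)\partial_y-x\partial_z\,.
\end{equation}
The non-degenerate tetrad
\begin{equation}
\theta^0=\dd t\,,\quad\theta^1=\dd x\,,\quad\theta^2=\dd z\,,\quad\theta^3=\dd y+x\,\dd z
\end{equation}
is invariant under $X_1,X_2,X_3$. The field $X_4$ preserves $\theta^0$ and $\theta^3$, while $\mathcal L_{X_4}\theta^1=\theta^2$ and $\mathcal L_{X_4}\theta^2=-\theta^1$. This is the symmetry condition with $c=1$.

The second branch cannot be transformed into the first. To see this, take a member of it with the metric $-\dd t^2+t^2[\,|\omega^c|^2+\varepsilon^2(\omega^3)^2]$. For generic $\varepsilon$ the slices do not have constant curvature, and the scalar curvature is a non-zero multiple of $t^{-2}$. Every local Killing field is then tangent to the slices, and it is determined by its restriction to one of them. A Riemannian three-manifold of non-constant curvature has at most four independent Killing fields. Hence $\fg$ is the full symmetry algebra of this geometry, and it acts on the parallel tetrad through an abelian image. Every geometry of the first branch has symmetries that act through a non-abelian image, so none of them is locally isomorphic to it.

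\section{Isotropy irreducible cosmologies}\label{sec:irr}
We return to metric geometries in any dimension, and assume that $\fh$ acts irreducibly on $\fg/\fh$. These spaces, studied by Wolf~\cite{Wolf}, generalize the isotropic slices in that their metric has a single scale factor. Their invariant connections were investigated in~\cite{CGW}. We determine when an admissible $\lambda:\fg\to\so(1,n)$ exists, without using the list of these spaces.

\subsection{Reduction to simple compact algebras}
Suppose first that $\fg$ has an ideal $\fk\neq0$ with $\fk\cap\fh=0$. By irreducibility $\fg=\fh\ltimes\fk$. The radical and the derived algebra of $\fk$ are $\fh$-submodules, so $\fk$ is abelian or semisimple. If it is abelian, $\Sigma$ is Euclidean space. If it is semisimple, $\fh$ acts by inner derivations and is thereby identified with a non-zero submodule of $\fk$, hence with $\fk$. Then $\fk$ is compact and simple, $\fg=\fk\oplus\fk$ with $\fh$ the diagonal, and $\Sigma$ is a compact simple Lie group.

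Now suppose that there is no such ideal. An admissible $\lambda$ is injective on $\fh$, and so it is injective on $\fg$. By Theorem~\ref{th:general} it is split, since $\fg/\fh$ has no trivial summand. The subspace $\R^{1,k}$ is an $\fh$-submodule of $V\cong\R\oplus\fg/\fh$ that contains a fixed vector, so $k=n$ or $k=0$. For $k=n$ we have $\fg=\so(1,n)$. The algebra $\fh$ fixes a timelike vector and has codimension $n$, so $\fh=\so(n)$ and $\Sigma=H^n$.

For $k=0$ we have $\fg\subset\so(E)$, with $E\cong\fg/\fh$ as an $\fh$-module. This compact algebra must be simple. Indeed, let $\fg=\fk_1\oplus\fk_2$ with non-zero ideals. Since $\fh$ acts faithfully, $\fk_2\not\subset\fh$, and so $\fk_2$ maps onto $\fg/\fh$. Then $\fk_1\cap\fh$ acts trivially on $\fg/\fh$ and vanishes, contrary to our assumption.

\subsection{A bound on the Casimir operator}
In the remaining case let $Q(X,Y)=-\tr_E(XY)$ and $|X|^2=Q(X,X)$, and write the Killing form of $\fg$ as $-cQ$. Let $\fm\cong E$ be the orthogonal complement of $\fh$. Choose orthonormal bases $h_i$ of $\fh$ and $x_j$ of $\fm$, and put $d=\dim\fh/n>0$. The sums of their squares are symmetric operators on $E$ that commute with $\fh$. They are therefore scalars, and their traces give
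\begin{equation}\label{eq:casimir}
\sum_ih_i^2=-d\,,\qquad\sum_jx_j^2=-1\,.
\end{equation}
Since $\fm\cong E$, we have $\sum_j|[h,x_j]|^2=|h|^2$ for $h\in\fh$. Using the invariance of $Q$, we find
\begin{equation}\label{eq:sums}
\sum_{i,j}|[h_i,x_j]|^2=\sum_{j,l}|[x_j,x_l]_\fh|^2=nd\,,\qquad
\sum_{j,l}|[x_j,x_l]_\fm|^2=ny\,,
\end{equation}
where the last equation defines $y\geq0$. Evaluating the Killing form of $\fg$ on $\fh$ shows that the Killing form of $\fh$ is $-(c-1)Q$. Its trace over $\fm$ gives $c=2d+y$.

We now use the four-forms associated with an orthogonal representation, which are known from the characterization of symmetric pairs~\cite{Kostant,MS}. For $X\in\so(E)$ define
\begin{equation}
\Omega(X)_{pqrs}=X_{pq}X_{rs}+X_{pr}X_{sq}+X_{ps}X_{qr}\,.
\end{equation}
As the scalar product of four-forms we take one third of their full contraction. Then
\begin{equation}\label{eq:fourform}
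\Omega(X)\cdot\Omega(Y)=Q(X,Y)^2-2\tr(XYXY)=Q(X,Y)^2-2\tr(X^2Y^2)+|[X,Y]|^2\,.
\end{equation}
Let $\Omega_\fh=\sum_i\Omega(h_i)$ and $\Omega_\fm=\sum_j\Omega(x_j)$. Summing~\eqref{eq:fourform} with the help of~\eqref{eq:casimir} and~\eqref{eq:sums} gives
\begin{subequations}
\begin{align}
\Omega_\fh\cdot\Omega_\fh&=nd-2nd^2+(c-1)nd=ndy\,,\\
\Omega_\fh\cdot\Omega_\fm&=-2nd+nd=-nd\,,\\
\Omega_\fm\cdot\Omega_\fm&=n-2n+n(d+y)=n(d+y-1)\,.
\end{align}
\end{subequations}
The Cauchy--Schwarz inequality reads $d\leq y(d+y-1)$, that is, $(y-1)(y+d)\geq0$. Hence $y\geq1$ and $c-1\geq2d$. In particular, $\fh$ is semisimple. With respect to its own Killing form, its Casimir operator has on $E$ the eigenvalue
\begin{equation}\label{eq:bound}
\frac{d}{c-1}\leq\frac12\,.
\end{equation}

\subsection{Remaining cases}
In this normalization the Casimir eigenvalue of the adjoint representation is $1$. The eigenvalue is superadditive in the highest weight, and its standard values on the fundamental weights of the simple algebras are as follows.
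\begin{enumerate}
\item For $\su(m)$ the $j$-th weight gives $j(m-j)(m+1)/(2m^2)$.
\item For $\mathfrak{sp}(m)$ it gives $j(2m+2-j)/(4m+4)$.
\item For $\so(m)$ with $m\geq7$ the values are $j(m-j)/(2m-4)$ on $j$-forms and $m(m-1)/(16m-32)$ on spinors.
\item For $\fg_2$ they are $\frac12$ and $1$. For $\mathfrak f_4,\mathfrak e_6,\mathfrak e_7,\mathfrak e_8$ the smallest values are $\frac23,\frac{13}{18},\frac{19}{24},1$.
\end{enumerate}
All of these are at least $3/8$. Every simple ideal of $\fh$ acts non-trivially on each complex constituent of $E$, and their eigenvalues add up. The bound~\eqref{eq:bound} therefore makes $\fh$ simple, and leaves only $\su(m)$ on $\C^m$, $\mathfrak{sp}(m)$ on $\mathbb H^m$ and $\fg_2$ on $\R^7$.

Since $y>0$, the expression $Q([\,\cdot\,,\cdot\,],\cdot\,)$ is a non-zero invariant three-form on $\fm\cong E$. The element $-1\in\mathrm{Sp}(m)$ excludes the symplectic algebras. The element $e^{2\pi i/m}\in\mathrm{SU}(m)$ acts on three-forms by its powers $\pm1$ and $\pm3$, which leaves only $m=3$. In that case $\fg$ would be a $14$-dimensional subalgebra of $\so(6)$. Its orthogonal complement would be a central line in $\so(6)$, which is impossible. Thus $\fh=\fg_2$ and $\dim\fg=21$, so that $\fg=\so(7)$.

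Conversely, each space we have met has an admissible homomorphism. For Euclidean space it is the projection to $\fh$, and for $H^n$ it is the identity. For a compact group it is the adjoint representation of one factor. For $\so(7)=\fg_2\oplus\R^7$ it is the vector representation. We have proved the following.

\begin{theorem}\label{th:irreducible}
Let $\fh$ act irreducibly on $\fg/\fh$. An invariant metric teleparallel geometry on $I\times G/H$ exists if and only if $G/H$ is one of the following:
\begin{enumerate}
\item Euclidean space, with $\fg=\fh\ltimes\R^n$;
\item hyperbolic space, with $(\fg,\fh)=(\so(1,n),\so(n))$;
\item a compact simple Lie group, with $\fg=\fh\oplus\fh$;
\item the sphere $S^7=\mathrm{Spin}(7)/G_2$.
\end{enumerate}
\end{theorem}

The compact cases are the spaces found by Cartan and Schouten~\cite{CS,AF} for flat metric connections with totally antisymmetric torsion on Riemannian manifolds. Here homogeneity replaces the condition on the torsion. The pair $(\so(n+1),\so(n))$ occurs in the list only for $n=3$. Together with Theorem~\ref{th:four}, this shows that four is the only spacetime dimension above two in which every spatially homogeneous group action admits an invariant metric teleparallel geometry.

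\section{Conclusion}\label{sec:conclusion}
We have classified the spatially homogeneous metric teleparallel geometries for all groups of motions. In general dimension the branches are expressed through representation-theoretic data of the symmetry algebra. We have listed the branches in four dimensions, and the isotropy irreducible slices that admit one in any dimension. For the seven actions of four-dimensional groups we have also found all flat connections with nonmetricity, together with a closed formula for their tetrads.

For the Bianchi types II, III and IX with a four-dimensional group there are exactly two metric branches. The dynamics studied in~\cite{HKS} concern one of them, and the tetrads~\eqref{eq:diag} provide the backgrounds for the other. With nonmetricity, types III and IX have exactly three branches, while type II has five isolated branches and a one-parameter family.

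We have not listed the flat connections with nonmetricity for three-dimensional groups, which by Proposition~\ref{pr:reduction} amounts to listing all four-dimensional representations of the Bianchi algebras. Nor have we treated quotients of the slices. The natural next step is to impose the field equations of particular theories on each branch, and to ask whether any of these backgrounds avoids the strong coupling of perturbations.

\end{document}
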